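\documentclass[12pt]{amsart}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title[Quasi-BiHamiltonian Systems and Veronese Webs]
{Quasi-BiHamiltonian Systems with an Arbitrary Integrating Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quasi-biHamiltonian systems are presented which no reparametrization
makes Pfaffian. The quasi-biHamiltonian equation is then solved locally for
any number $n$ of degrees of freedom and any integrating factor. Its general
regular solution is described by a Veronese web and $n$ functions of two
variables, and it reduces to a Pfaffian one exactly when the web is flat. In
the analytic case the solution extends to Nijenhuis tensors with arbitrary
Jordan structure. Finally, the solutions rational in the momenta are shown to
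form $\lfloor (n+1)/2\rfloor$ explicit families, and the polynomial ones to
be polynomials in a Pfaffian Hamiltonian.
\end{abstract}

\maketitle

\section{Preliminaries}

We begin with some definitions. Let $M$ be a manifold of dimension $2n$,
$n\geq2$, carrying two compatible invertible Poisson tensors $P_0$, $P_1$
\cite{Magri}. The tensor $N:=P_1P_0^{-1}$ has zero Nijenhuis torsion, and
$\det(t-N)=\chi(t)^2$ with $\chi$ monic of degree $n$. Following
\cite{BCRR}, a vector field $X=P_0\,dH$ is called quasi-biHamiltonian (QBH)
if $X=\rho^{-1}P_1\,dF$ for some functions $F$ and $\rho\neq0$, that is, if
\begin{equation}\label{QBH}
N^*dF=\rho\,dH .
\end{equation}
All our statements are local, near a point $m_0\in M$. We call $H$
\emph{regular} if $dH,N^*dH,\dots,(N^*)^{n-1}dH$ are independent at $m_0$.

If $N$ is maximal, with distinct, real and independent eigenvalues
$\lambda_1,\dots,\lambda_n$, there are canonical coordinates
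$(\lambda;\mu)$, the Nijenhuis coordinates, in which $N^*$ is multiplication
by $\lambda_i$ on $D_i:=\operatorname{span}(d\lambda_i,d\mu_i)$ \cite{MM}.
We write $d_iH$ for the component of $dH$ in $D_i$, and put
\[
\lambda_{ij}:=\lambda_i-\lambda_j,\qquad
w_i(t):=\prod_{j\neq i}(t-\lambda_j),\qquad \Delta_i:=w_i(\lambda_i).
\]
A QBH field is Pfaffian if $\rho=\prod_i\lambda_i$. This case was solved by
Morosi and Tondo.

\begin{prop}\label{prMT}\cite{MT}
In Nijenhuis coordinates, the solutions of Eq.\eqref{QBH} with
$\rho=\prod_i\lambda_i$ are
\begin{equation}\label{Pf}
H=\sum_{i=1}^n\frac{f_i(\lambda_i;\mu_i)}{\Delta_i},\qquad
F=\sum_{i=1}^n\frac{\rho}{\lambda_i}\,\frac{f_i(\lambda_i;\mu_i)}{\Delta_i},
\end{equation}
with arbitrary smooth $f_i$. Both functions are separable.
\end{prop}

Pfaffian systems were later related to degenerate biHamiltonian chains
\cite{Bl,IMM} and placed in a general theory of separability \cite{FP,Ped}.
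Outside the Pfaffian case, Eq.\eqref{QBH} was solved for
\begin{equation}\label{triv}
\rho=a(H)\,c(F)\prod_i\lambda_i
\end{equation}
by Rabenivo for $n=2$ \cite{Rab} and by Tondo and Morosi for all $n$
\cite{TM}. These solutions are obtained from \eqref{Pf} by reparametrizing
$H$ and $F$. The role of the Pfaffian case is also the subject of
\cite{BBR}, which we have not been able to consult. To our knowledge, the
solutions of Eq.\eqref{QBH} with $\rho$ left free have not been determined.
This is the aim of the present paper.

The answer involves a notion due to Gelfand and Zakharevich \cite{GZ}. A
\emph{Veronese web} on an $n$ dimensional manifold $\cB$ is a polynomial
one-form
\[
\gamma(t)=\gamma_0+t\gamma_1+\dots+t^{n-1}\gamma_{n-1},\qquad
\gamma_0\wedge\dots\wedge\gamma_{n-1}\neq0,
\]
such that $\gamma(t)\wedge d\gamma(t)=0$ for all $t$. It is defined up to a
nonzero factor independent of $t$, and it is \emph{flat} if it can be
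written as $\sum_kt^k\,db_k$. A \emph{potential} of the web is a function
$\psi(t,b)$ with $d_b\psi=g(t,b)\gamma(t)$, $g\neq0$. By the Frobenius
theorem, potentials exist for $t$ near any finite set of values.

Veronese webs are described by the dispersionless Hirota system \cite{Z}
and, more generally, by a function and a Nijenhuis tensor with cyclic
structure on $\cB$ itself \cite{Tur,KP}. The proof of
Prop.\ref{prweb}\,i) below adapts an argument from that theory, and our
solutions independent of $\mu$ are, for $n=3$, those of the equation $A_0$
of \cite{KP}. The webs built from rational interpolation which occur in
Sect.4 were introduced by Panasyuk \cite{Pan}, who proved that they are not
flat; we prove that rationality in the momenta allows no others. With these
notions,
\begin{itemize}
\item in Sect.2 we give two QBH systems whose integrating factor is not of
the form \eqref{triv};
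\item in Sect.3 we obtain our main result, the general solution of
Eq.\eqref{QBH} for arbitrary $\rho$ (Prop.\ref{prmain}). We separate its
Hamilton--Jacobi equation, identify the Pfaffian systems, and then remove
the maximality of $N$ in the analytic case (Prop.\ref{pran});
\item in Sect.4 we list the solutions which are rational or polynomial in
the momenta (Props.\ref{prrat} and \ref{prpol}).
\end{itemize}

\section{Two non-Pfaffian systems with two and three degrees of freedom}

In this section $f_i=f_i(\lambda_i;\mu_i)$ are any functions with
$\partial f_i/\partial\mu_i\neq0$.

Our first system has two degrees of freedom. Define $H$ and $K$ implicitly
by
\begin{equation}\label{ex1}
e^{\lambda_iH}\Big(K+\frac{H}{\lambda_i}-\frac1{\lambda_i^2}\Big)=f_i
\qquad(i=1,2),
\end{equation}
and put $F:=K+H^2/2$. The Jacobian of \eqref{ex1} with respect to $(H,K)$
is nonzero where $K\neq0$. Differentiation gives
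$dF+\lambda_iK\,dH\in D_i$, so that
\[
(N^*-\lambda_i)(dF+\lambda_iK\,dH)=0\qquad(i=1,2).
\]
Eliminating $N^*dH$, we find Eq.\eqref{QBH} with
\[
\rho=\lambda_1\lambda_2\Big(\frac{H^2}{2}-F\Big).
\]
Since $H$ and $F$ are independent, $\rho$ is not of the form \eqref{triv}.

The second system has three degrees of freedom and is explicit. With sums
taken over the cyclic permutations of $(1,2,3)$, let
\begin{equation}\label{ex2}
H=-\frac{\sum\lambda_{23}f_2f_3}{\sum\lambda_{23}f_1},\qquad
F=-\frac{\sum\lambda_1\lambda_{23}f_2f_3}{\sum\lambda_1\lambda_{23}f_1},
\qquad
K=-\frac{\sum\lambda_1\lambda_{23}f_1}{\sum\lambda_{23}f_1}.
\end{equation}
By Cramer's rule, these functions solve the relations
\[
\frac{H\lambda_i+FK}{\lambda_i+K}=f_i\qquad(i=1,2,3).
\]
Prop.\ref{prmain}, applied to the potential $(Ht+FK)/(t+K)$, shows that
Eq.\eqref{QBH} holds with $\rho=\lambda_1\lambda_2\lambda_3/K^2$. At generic
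points $H$, $F$, $K$ are independent integrals in involution. Thus
$\rho/(\lambda_1\lambda_2\lambda_3)$ is not even a function of $H$ and $F$.

\section{The general solution with $n$ degrees of freedom}

We first attach a Veronese web to a QBH system. No assumption on the
spectrum of $N$ is needed at this stage. Consider
\begin{equation}\label{Gam}
\Gamma(t):=\chi(t)\,(t-N^*)^{-1}dH=\chi(t)\,(tP_0-P_1)^{-1}P_0\,dH .
\end{equation}
The inverse of a skew matrix is a polynomial in its entries divided by its
Pfaffian. Hence $\Gamma(t)=\sum_{k<n}t^k\Gamma_k$ is a polynomial.
Expanding at $t=\infty$, we see that $\Gamma_{n-1}=dH$ and that the
$\Gamma_k$ span the same space as $dH,\dots,(N^*)^{n-1}dH$.

\begin{prop}\label{prweb}
Let $dH\neq0$.
\par\noindent{\bf i)} Eq.\eqref{QBH} has a solution $(F,\rho)$ if and only if
\begin{equation}\label{E}
dH\wedge d(N^*dH)=0 .
\end{equation}
In this case $\Gamma(t)\wedge d\Gamma(t)=0$ for all $t$.
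\par\noindent{\bf ii)} If moreover $H$ is regular, there are a submersion
$b:M\to\cB\subset{\mathbb R}^n$ and a Veronese web $\gamma$ on $\cB$ such
that $\Gamma(t)=b^*\gamma(t)$. The components of $b$ are in involution, and
$H$, $F$, $\rho/\chi(0)$ are functions of them. In particular $X$ is
Liouville-integrable.
\end{prop}

\begin{proof}
i) For a tensor $L$ with zero torsion and any one-form $\alpha$, one has
\[
d\alpha(LY,LZ)-d(L^*\alpha)(LY,Z)-d(L^*\alpha)(Y,LZ)
+d(L^{*2}\alpha)(Y,Z)=0 .
\]
Indeed, the left side is $-\alpha$ evaluated on the torsion. Take $L=t-N$,
with $t$ not an eigenvalue, and $\alpha=\alpha_t:=(t-N^*)^{-1}dH$. The two
middle terms vanish and $d(L^{*2}\alpha_t)=-d(N^*dH)$. Therefore
\[
(\alpha_t\wedge d\alpha_t)(L\,\cdot,L\,\cdot,L\,\cdot)=dH\wedge d(N^*dH).
\]
So $\alpha_t$ is integrable if and only if \eqref{E} holds, whatever the
value of $t$. The integrability of $\alpha_0$ is Eq.\eqref{QBH}. The last
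assertion follows because $\Gamma\wedge d\Gamma$ is polynomial in $t$.

ii) Take distinct real numbers $t_1,\dots,t_n$ outside the spectrum. By i),
each $\Gamma(t_k)$ is a nonzero multiple of a differential $db_k$. By
regularity the $db_k$ are independent and span the same space as the
$\Gamma_k$. They are in involution, because
$(t-N)^{-1}(s-N)^{-1}P_0$ is skew and hence
$\langle\alpha_t,P_0\,\alpha_s\rangle=0$.

Let $\iota$ be a local section of $b$, and put
$\gamma(t):=\iota^*\Gamma(t)$. This is a Veronese web. For each real $t$,
$\Gamma(t)$ is a multiple of the differential of some function, and that
function depends only on $b$. Hence $b^*\gamma(t)$ is proportional to
$\Gamma(t)$. The linear map $\Gamma_k\mapsto b^*\gamma_k$ thus has every
$\Gamma(t)$ as an eigenvector. Since any $n$ of these vectors are
independent, the map is a scalar. As $H$ is a function of $b$, we have
$b^*\gamma_{n-1}=dH$, so the scalar is $1$. Finally,
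$b^*\gamma_0=\Gamma_0=-\chi(0)\,dF/\rho$ shows that $F$ and $\rho/\chi(0)$
are functions of $b$.
\end{proof}

We call $\gamma$ \emph{the web of $H$}. It is determined by $H$ up to
isomorphism, and it does not change when $H$ is reparametrized.

Let us now work in Nijenhuis coordinates. Here
$\Gamma(t)=\sum_iw_i(t)\,d_iH$, and regularity means $d_iH\neq0$ for all
$i$. If $dH\ne0$ and some $d_iH$ vanishes on an open set, then $H$, $F$ and
$\rho$ do not depend on $(\lambda_i;\mu_i)$ there, and \eqref{QBH} is the
same equation with fewer degrees of freedom. So the regular case accounts
for all solutions on a dense open set.

Given a web $\gamma$ near $b^0\in\cB$, we denote by $u$, $v$ any functions
on $\cB$ such that
\begin{equation}\label{uv}
\gamma_{n-1}=a_\infty\,du,\qquad\gamma_0=a_0\,dv .
\end{equation}

\begin{prop}\label{prmain}
Let $m_0=(\lambda^0;\mu^0)$.
\par\noindent{\bf i)} Let $\gamma$ be any Veronese web, with a potential
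$\psi$ defined for $t$ near $\lambda^0_1,\dots,\lambda^0_n$. Let $f_i$ be
any smooth functions with $f_i(\lambda_i^0;\mu_i^0)=\psi(\lambda_i^0,b^0)$.
Then the relations
\begin{equation}\label{sep}
\psi(\lambda_i,b)=f_i(\lambda_i;\mu_i)\qquad(i=1,\dots,n)
\end{equation}
define a map $b(\lambda;\mu)$ near $m_0$, and Eq.\eqref{QBH} is solved by
\begin{equation}\label{sol}
H=u(b),\qquad F=v(b),\qquad\rho=-\chi(0)\,\frac{a_\infty(b)}{a_0(b)} .
\end{equation}
The function $H$ is regular if and only if the forms
$\theta_i:=df_i-\partial_t\psi(\lambda_i,b)\,d\lambda_i$ are all nonzero at
$m_0$. In that case the web of $H$ is $\gamma$.
\par\noindent{\bf ii)} Every regular solution of Eq.\eqref{QBH} has this
form, where $\gamma$ is the web of $H$ and $\psi$ is any of its potentials.
\end{prop}

\begin{proof}
i) Put $g_i:=g(\lambda_i,b)$. The Jacobian of \eqref{sep} with respect to
$b$ has rows $g_i\gamma(\lambda_i)$. These are independent because the
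$\lambda_i$ are distinct, so $b(\lambda;\mu)$ is well defined.
Differentiating \eqref{sep}, we get
$g_i\,(b^*\gamma)(\lambda_i)=\theta_i\in D_i$. The Lagrange formula then
gives
\begin{equation}\label{Lag}
b^*\gamma(t)=\sum_iw_i(t)\,\frac{\theta_i}{g_i\Delta_i}.
\end{equation}
Since $N^*\theta_i=\lambda_i\theta_i$, it follows that
\begin{equation}\label{key}
(t-N^*)\,b^*\gamma(t)=\chi(t)\,b^*\gamma_{n-1} .
\end{equation}
For $t=0$ this is Eq.\eqref{QBH} with the functions \eqref{sol}. The leading
coefficient of \eqref{Lag} gives $a_\infty\,d_iH=\theta_i/(g_i\Delta_i)$,
whence the regularity criterion. Moreover \eqref{key} says that
$b^*\gamma(t)=a_\infty\Gamma(t)$, so $\gamma$ is the web of $H$.

ii) Take $b$ and $\gamma$ from Prop.\ref{prweb}. Since
$\Gamma(\lambda_i)=\Delta_i\,d_iH$, we have
\[
d\big[\psi(\lambda_i,b)\big]
=\partial_t\psi(\lambda_i,b)\,d\lambda_i+g_i\Delta_i\,d_iH\in D_i .
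\]
Thus $\psi(\lambda_i,b)$ depends only on $(\lambda_i;\mu_i)$, which is
\eqref{sep}. The formulae \eqref{sol} follow from $b^*\gamma_{n-1}=dH$ and
$b^*\gamma_0=-\chi(0)\,dF/\rho$.
\end{proof}

Separability is now immediate. It could also be deduced from \eqref{E} and
the intrinsic test of \cite{FP,Ped}, but the relations \eqref{sep} provide
the complete integral as well.

\begin{prop}
Let $(H,F,\rho)$ be any solution of Eq.\eqref{QBH} with
$\partial H/\partial\mu_i\neq0$ for all $i$. Then $H$ and $F$ are separable
in the Nijenhuis coordinates. They have the common complete integral
$W=\sum_iW_i(\lambda_i;b)$, where
\[
f_i\Big(\lambda_i;\frac{dW_i}{d\lambda_i}\Big)=\psi(\lambda_i,b)
\qquad(i=1,\dots,n).
\]
\end{prop}

\begin{proof}
The hypothesis means $\partial f_i/\partial\mu_i\neq0$, so these equations
can be solved for $dW_i/d\lambda_i$. By \eqref{sep}, $H=u(b)$ and $F=v(b)$
on the graph of $\partial W/\partial\lambda$. The matrix
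$\partial^2W/\partial\lambda_i\partial b_k$ has the independent rows
$g_i\gamma(\lambda_i)/(\partial f_i/\partial\mu_i)$.
\end{proof}

We can next say exactly which part of the general solution is covered by
\cite{MT,Rab,TM}.

\begin{prop}\label{prflat}
For a regular solution of Eq.\eqref{QBH}, the following are equivalent:
\par\noindent{\bf a)} the web of $H$ is flat;
\par\noindent{\bf b)} $H$ and $F$ are reparametrizations of the functions
\eqref{Pf};
\par\noindent{\bf c)} $\rho$ has the form \eqref{triv}.
\end{prop}

\begin{proof}
For the potential $\psi=\sum_kt^kb_k$, Eq.\eqref{sep} is a Lagrange
interpolation problem, and $b_{n-1}$, $(-1)^{n-1}b_0$ are the functions
\eqref{Pf}. By the two parts of Prop.\ref{prmain}, a) and b) are therefore
equivalent. The chain rule shows that b) implies c). If c) holds, then
$\int a\,dH$ and $\int dF/c$ solve the Pfaffian equation, and b) follows
from Prop.\ref{prMT}.
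\end{proof}

Flatness is a strong restriction already for $n=2$. Every form
$db_0+t\,\kappa(b_0,b_1)\,db_1$ with $\kappa\neq0$ is a Veronese web, and it
is flat only if $\kappa$ is a product of functions of one variable.

We finally dispense with Nijenhuis coordinates. Let $P_0$, $P_1$ be real
analytic, with no assumption on the spectrum of $N$: its eigenvalues may be
complex, constant or colliding, and Jordan blocks are allowed. By a
\emph{Pfaffian chain} we mean a polynomial $f(t)=\sum_{k<n}t^kf^{(k)}$,
with analytic coefficients on $M$, which satisfies the linear equation
\begin{equation}\label{chain}
(t-N^*)\,df(t)=\chi(t)\,df^{(n-1)} .
\end{equation}
At $t=0$ this is the Pfaffian equation for $f^{(n-1)}$ and
$(-1)^{n-1}f^{(0)}$. In Nijenhuis coordinates, \eqref{chain} says that each
$f(\lambda_i)$ depends only on $(\lambda_i;\mu_i)$.

For an analytic web we choose the potential holomorphic for $t$ near the
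complex roots of $\chi$ at $m_0$, and commuting with complex conjugation.
Congruences modulo $\chi$ refer to holomorphic functions of $t$ near these
roots.

\begin{prop}\label{pran}
Let $\gamma$ be an analytic Veronese web, and let $f$ be a Pfaffian chain
with $\psi(t,b^0)\equiv f(t)$ modulo $\chi(t)$ at $m_0$. Then
\begin{equation}\label{cong}
\psi(t,b)\equiv f(t)\pmod{\chi(t)}
\end{equation}
defines an analytic map $b$ near $m_0$, and the functions \eqref{sol} solve
Eq.\eqref{QBH}. Every regular analytic solution is obtained in this way.
\end{prop}

\begin{proof}
By Weierstrass division, $\psi=r+\chi s$, where $r$ is a polynomial in $t$
of degree less than $n$ with coefficients analytic on $\cB\times M$. The
differential $d_br$ is the remainder of $g\gamma(t)$. Now $\gamma$
identifies $T_b\cB$ with the polynomials of degree less than $n$, and $g$ is
invertible modulo $\chi$. Hence the implicit function theorem solves $r=f$
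for $b$.

Next let $b$ be any analytic map, and let $f$ be the remainder of
$\psi(t,b)$. Then $g\,b^*\gamma(t)\equiv df+s\,d\chi$. A Nijenhuis tensor
$L$ satisfies $L^*d\det L=\det L\;d\operatorname{tr}L$ \cite{BKM}. For
$L=N-t$ this gives $(t-N^*)\,d\chi=-\frac12\chi\,d\operatorname{tr}N$.
Consequently
\[
g\,(t-N^*)\,b^*\gamma(t)\equiv(t-N^*)\,df(t)\pmod{\chi(t)} .
\]
Both $(t-N^*)\,b^*\gamma(t)$ and $(t-N^*)\,df(t)$ are polynomials of degree
at most $n$, and one is divisible by $\chi$ if and only if the other is. So
\eqref{key} is equivalent to \eqref{chain}. If $f$ is a Pfaffian chain,
\eqref{key} at $t=0$ gives Eq.\eqref{QBH}. Conversely, for a regular
solution \eqref{key} holds by Prop.\ref{prweb}, so the remainder $f$ is a
Pfaffian chain.
\end{proof}

\section{Hamiltonians rational in the momenta}

We return to Nijenhuis coordinates. We call $H$ rational in the momenta if
it is a ratio of two polynomials in $\mu$ with coefficients smooth in
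$\lambda$. Throughout this section we assume that
$\partial H/\partial\mu_i\neq0$ at $m_0$ for all $i$. Some such assumption
is necessary: functions $f_i$ independent of $\mu_i$ already produce every
web.

Let $k+l=n-1$ with $k,l\geq0$. Consider the pairs of coprime real
polynomials $(p,q)$, with $p=p_kt^k+\dots+p_0$ and $q$ monic of degree $l$.
They form an $n$ dimensional manifold. The map
\begin{equation}\label{Syl}
(\tilde p,\tilde q)\mapsto q\tilde p-p\tilde q\qquad
(\deg\tilde p\leq k,\ \deg\tilde q<l)
\end{equation}
is injective, hence an isomorphism onto the polynomials of degree less than
$n$. So $\gamma(t)=q\,dp-p\,dq$ is a Veronese web $\cW_{k,l}$, with
potential $p/q$ or $q/p$ and with $\gamma_{n-1}=dp_k$ \cite{Pan}. Solving
the relations $p(\lambda_i)=f_i\,q(\lambda_i)$ for $p_k$ gives
\begin{equation}\label{hkl}
h_{k,l}(\lambda;f)=(-1)^l\,
\frac{\det\big[1,\lambda_i,\dots,\lambda_i^{k-1},
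f_i,\lambda_if_i,\dots,\lambda_i^{l}f_i\big]}
{\det\big[1,\lambda_i,\dots,\lambda_i^{k},
f_i,\lambda_if_i,\dots,\lambda_i^{l-1}f_i\big]},
\end{equation}
where the $i$-th rows are displayed. The function $h_{n-1,0}$ is the
Hamiltonian \eqref{Pf}, and $h_{1,1}$ is the Hamiltonian \eqref{ex2}.
Exchanging $p$ and $q$ shows that
$h_{l,k}(\lambda;1/f)=1/h_{k,l}(\lambda;f)$.

\begin{prop}\label{prrat}
Every QBH Hamiltonian which is rational in the momenta has the form
\begin{equation}\label{rat}
H=\varphi\big(h_{k,l}(\lambda;f_1,\dots,f_n)\big),\qquad
0\leq l\leq k,\quad k+l=n-1,
\end{equation}
where $\varphi$ is a rational function and each $f_i(\lambda_i;\mu_i)$ is
rational in $\mu_i$. Conversely, at generic points each such function
solves Eq.\eqref{QBH} with
\[
F=\frac{p(0)}{q(0)},\qquad
\rho=\frac{(-1)^{n-1}\prod_i\lambda_i}{\varphi'(p_k)\,q(0)^2}.
\]
Different values of $l$ give nonisomorphic webs, and the web is flat only
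for $l=0$.
\end{prop}

The proof rests on three lemmas. For fixed $\lambda$, write $G(x)$ for
$H(\lambda;x)$, denote its partial derivatives by subscripts, and put
\[
e_i:=\frac1{G_i}\frac{\partial}{\partial x_i},\qquad
\beta_{ij}:=\frac{G_{ij}}{G_iG_j}\quad(i\neq j).
\]
The map $b$ restricted to this slice is a local diffeomorphism, and the web
of $H$ becomes $\sum_iw_i(t)\,G_i\,dx_i$. The components
$d\mu_i\wedge d\mu_j\wedge d\mu_m$ and $d\lambda_i\wedge d\mu_i\wedge d\mu_j$
of Eq.\eqref{E} read
\begin{gather}
\lambda_{ij}\beta_{ij}+\lambda_{jm}\beta_{jm}+\lambda_{mi}\beta_{mi}=0,
\label{Hir}\\
\lambda_{ji}\,\frac{\partial}{\partial\mu_j}
\Big(\frac{H_{\lambda_i}}{H_{\mu_i}}\Big)=\frac{H_{\mu_j}}{H_{\mu_i}} .
\label{mix}
\end{gather}
The first set is the dispersionless Hirota system. The second one converts
rationality into a differential condition.

\begin{lem}\label{lhex}
If a QBH Hamiltonian is rational in the momenta, then
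\begin{equation}\label{hex}
e_i\beta_{ij}=e_j\beta_{ij}\qquad(i\neq j).
\end{equation}
\end{lem}

\begin{proof}
Put $x=\mu_i$, $y=\mu_j$, $\omega=H_y/H_x$ and $R=H_{\lambda_i}/H_x$. Then
\eqref{mix} reads $\lambda_{ji}R_y=\omega$, and \eqref{hex} is equivalent
to $\partial_x\partial_y\log|\omega|=0$.

Write $H=P/Q$. Regard $x$ as a complex variable and all other coordinates
as real parameters. On a dense open set of parameters, the degrees in $x$
of $P$, $Q$ and $P_xQ-PQ_x$ are locally constant, and so is the number of
distinct roots of their product. There the roots $c$ are smooth functions
of the parameters, with constant multiplicities. We claim that $\omega$ has
no pole at a root with $c_y\neq0$.

If $H$ has a pole at $c$, then $H=(x-c)^{-e}U$ with $U(c)\neq0$, and
$\omega$ is holomorphic at $c$. Otherwise $H_x=(x-c)^eU$ with $U(c)\neq0$,
and we may assume $e\geq1$. Then $H=h+(x-c)^{e+1}V$, with $h$ independent of
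$x$. Up to terms holomorphic at $c$,
\[
\omega=h_y/H_x,\qquad R=h_{\lambda_i}/H_x .
\]
The pole of $\omega$ has order at most $e$, whereas the coefficient of
$(x-c)^{-e-1}$ in $R_y$ is $e\,c_y\,h_{\lambda_i}/U(c)$. Hence
$h_{\lambda_i}$ vanishes on the open set where $c_y\neq0$. On that set $R$,
and therefore $\omega=\lambda_{ji}R_y$, is holomorphic at $c$. This proves
the claim.

Thus, for a dense open set of values of the coordinates other than $x$ and
$y$, the polar curve of the rational function $\omega(x,y)$ consists of
lines $x=\text{const}$ and $y=\text{const}$. Exchanging $i$ and $j$, the
same holds for $1/\omega$. So $\omega$ is a function of $x$ times a
function of $y$. This gives \eqref{hex} on a dense set, and by continuity
everywhere.
\end{proof}

\begin{lem}\label{luni}
Let $G$ and $\tilde G$ be analytic solutions of \eqref{Hir} and \eqref{hex}
with nonzero first derivatives. Suppose that, at two given points,
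$\beta_{ij}-\tilde\beta_{ij}$ is independent of $i$ and $j$. Then near these
points $G=\varphi(\tilde G(\phi_1(x_1),\dots,\phi_n(x_n)))$ for some local
diffeomorphisms $\varphi,\phi_1,\dots,\phi_n$.
\end{lem}

\begin{proof}
Put $\sigma_{ij}:=-e_i\beta_{ij}-\beta_{ij}^2/2$, which is symmetric by
\eqref{hex}. We first show that all the $\sigma_{ij}$ coincide. It suffices
to consider three indices, say $1,2,3$. Write $\beta_1,\sigma_1,\delta_1$
for $\beta_{23},\sigma_{23},\lambda_{23}$, and so on cyclically, and put
\[
T:=\frac{G_{123}}{G_1G_2G_3},\qquad
\sigma_*:=\tfrac12(\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1)-T .
\]
Then $e_1\beta_1=T-\beta_1(\beta_2+\beta_3)$. Applying $e_1$ to
\eqref{Hir} yields
\[
\delta_2\sigma_2+\delta_3\sigma_3
=\delta_1\big(T-\beta_1(\beta_2+\beta_3)\big)
-\tfrac12(\delta_2\beta_2^2+\delta_3\beta_3^2).
\]
Since $\delta_1+\delta_2+\delta_3=0$, this can be written as
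\[
\delta_2(\sigma_2-\sigma_*)+\delta_3(\sigma_3-\sigma_*)
=-\tfrac12(\beta_2+\beta_3)
(\delta_1\beta_1+\delta_2\beta_2+\delta_3\beta_3)=0 .
\]
Together with its cyclic permutations, it gives
$\sigma_1=\sigma_2=\sigma_3=\sigma_*$.

Call $\sigma$ the common value. By \eqref{hex}, $\beta_{ij}$ is a function
of $G$ and of the $x_m$ with $m\neq i,j$, and so is $\sigma_{ij}$. Hence
$\sigma$ is annihilated by every $e_i-e_j$, and it is a function of $G$
alone.

Reparametrizing the $x_i$ changes neither $e_i$ nor $\beta_{ij}$. The
replacement $G\mapsto\varphi(G)$ preserves \eqref{Hir} and \eqref{hex}, and
acts by
\begin{equation}\label{tr}
\beta_{ij}\mapsto\frac{\beta_{ij}}{\varphi'}+\frac{\varphi''}{\varphi'^2},
\qquad
\sigma\mapsto\frac1{\varphi'^2}\Big(\sigma-\frac{\varphi'''}{\varphi'}
+\frac32\frac{\varphi''^2}{\varphi'^2}\Big).
\end{equation}
We can therefore make $\sigma=0$ by solving an ordinary differential
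equation, with $\varphi=0$, $\varphi'=1$ and $\varphi''$ arbitrary at the
given point. We do so for both $G$ and $\tilde G$, choosing $\varphi''$ so
that $\beta_{ij}=\tilde\beta_{ij}$ at the given points. We then
reparametrize the $x_i$ so that these points are the origin and both
functions equal $x_i$ on the $i$-th axis. Now $G$ and $\tilde G$ have the
same $2$-jet and the same pure derivatives of all orders. The equations
$\sigma_{ij}=0$ and $\sigma_*=0$ read
\[
G_{iij}=\frac{G_{ii}G_{ij}}{G_i}+\frac{G_{ij}^2}{2G_j},\qquad
G_{ijm}=\frac12\Big(\frac{G_{ij}G_{im}}{G_i}+\frac{G_{ij}G_{jm}}{G_j}
+\frac{G_{im}G_{jm}}{G_m}\Big).
\]
They express each mixed derivative of order at least three through
derivatives of lower order. Thus the two Taylor series coincide.
\end{proof}

We now compute these data for $\cW_{k,l}$. Near a point $(p,q)$ we use the
coordinates $x_i=p(\lambda_i)/q(\lambda_i)$, replacing $x_i$ by its
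reciprocal if $q(\lambda_i)=0$. Put
$w_{ij}(t):=\prod_{m\neq i,j}(t-\lambda_m)$. Let $r$ be the inverse of $p$
modulo $q$, with $\deg r<l$. For a polynomial $w$, denote by
$\langle w\rangle$ the coefficient of $t^{-1}$ in the expansion of $wr/q$
at infinity.

\begin{lem}\label{lslice}
On the $(x_i,x_j)$ coordinate plane through $(p,q)$, the function $h_{k,l}$
equals
\begin{equation}\label{slice}
p_k+\frac{z}{1-\langle w_{ij}\rangle z},\qquad z=\xi+\eta,
\end{equation}
where $\xi$ and $\eta$ are M\"obius functions of $x_i$ and $x_j$
respectively, vanishing at $(p,q)$. In particular $h_{k,l}$ satisfies
\eqref{hex}, and $\beta_{ij}=2\langle w_{ij}\rangle$ at $(p,q)$.
\end{lem}

\begin{proof}
Solve $q\tilde p-p\tilde q=w_{ij}$ by means of \eqref{Syl}. The two highest
coefficients give $\tilde p_k=0$ and $\tilde p_{k-1}-p_k\tilde q_{l-1}=1$.
Moreover $\tilde q\equiv-w_{ij}r$ modulo $q$, so
$\tilde q_{l-1}=-\langle w_{ij}\rangle$. Consider the two-parameter family
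\[
\frac{p+(zt+\varepsilon)\tilde p}{q+(zt+\varepsilon)\tilde q}.
\]
Its value at $\lambda_m$ is constant for $m\neq i,j$, because
$w_{ij}(\lambda_m)=0$. Its value at $\lambda_i$ is a nondegenerate M\"obius
function of $y_i:=z\lambda_i+\varepsilon$, and likewise at $\lambda_j$. So
the family parametrizes the coordinate plane, with
$z=(y_i-y_j)/\lambda_{ij}$. On it,
$h_{k,l}=(p_k+z\tilde p_{k-1})/(1+z\tilde q_{l-1})$, which is \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Prop.\ref{prrat}]
The converse statement is Prop.\ref{prmain}\,i) for the web $\cW_{k,l}$. We
prove the rest in three steps.

\emph{The web of $H$.} Fix $\lambda=\lambda^0$. By \eqref{Hir}, there are
numbers $c_i$ with $\lambda_{ij}\beta_{ij}=c_i-c_j$ at $m_0$. Define a
linear functional on the polynomials of degree less than $n$ by
$\cL(w_i)=c_i/2$. Since $w_i-w_j=\lambda_{ij}w_{ij}$, we have
$\beta_{ij}=2\cL(w_{ij})$. We look for $k$, $l$ and $(p,q)$ such that
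\begin{equation}\label{mom}
\langle t^a\rangle=\cL(t^a)\qquad(0\leq a\leq n-3).
\end{equation}
Let $r_s/q_s$ be the convergents of the continued fraction of
$S:=\sum_{a=0}^{n-3}\cL(t^a)\,t^{-a-1}$, with $r_0=0$, $q_0=1$, and put
$d_s:=\deg q_s$. We use the classical relations
\[
r_sq_{s-1}-r_{s-1}q_s=\pm1,\qquad
S-r_s/q_s=O\big(t^{-d_s-d_{s+1}}\big),
\]
where $d_{s+1}:=\infty$ for the last convergent. Take the least $s$ with
$d_s+d_{s+1}\geq n-1$, and put $l:=d_s$, $k:=n-1-l$. If $s=0$, take $q=1$
and any $p$. If $s>0$, then $d_{s-1}<k$. In this case take the monic
multiple of $q_s$ as $q$, and the multiple of $q_{s-1}$ for which
$r/q=r_s/q_s$ as $p$. In both cases \eqref{mom} holds.

The $w_{ij}$ are monic of degree $n-2$. So \eqref{mom} and Lemma
\ref{lslice} show that the $\beta_{ij}$ of $G$ and of $h_{k,l}$ differ by a
common constant. Both functions satisfy \eqref{Hir} and \eqref{hex}. By
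Lemma \ref{luni}, the web of $H$ is isomorphic to $\cW_{k,l}$.
Prop.\ref{prmain}\,ii) now gives $H=\varphi(h_{k,l}(\lambda;f))$ for all
$(\lambda;\mu)$ near $m_0$, with $\varphi$ and $f_i$ smooth. (If
$q(\lambda_i^0)=0$, the smooth function is $1/f_i$.)

\emph{Rationality of $f_i$ and $\varphi$.} Fix all the coordinates except
$x=\mu_i$ and $y=\mu_j$. By Lemma \ref{lslice},
\begin{equation}\label{Phi}
H=\Phi\big(\xi(x)+\eta(y)\big),
\end{equation}
where $\xi$, $\eta$ are M\"obius functions of $f_i$, $f_j$ vanishing at
$x^0$, $y^0$, and $\Phi$ is $\varphi$ composed with a M\"obius map.
Integrating \eqref{mix}, we get
\[
\eta(y)=\lambda_{ji}\,\xi'(x^0)\,\big(R(x^0,y)-R(x^0,y^0)\big),
\qquad R=H_{\lambda_i}/H_{\mu_i}.
\]
Thus $f_j$ is rational in $\mu_j$, with coefficients smooth in $\lambda_j$.
This holds for every $j$.

It follows that $\Phi$ is analytic near $0$. Given a polygonal path in
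${\mathbb C}$ starting at $0$, choose a complex $y_1$ close to $y^0$ such
that the path translated by $-\eta(y_1)$ avoids the critical values of
$\xi$. The formula $\Phi(z)=H\big(\xi^{-1}(z-\eta(y_1)),y_1\big)$ continues
$\Phi$ meromorphically along the path. By the monodromy theorem, $\Phi$ is
meromorphic on ${\mathbb C}$. Letting $x$ tend to a pole of $\xi$ in the
identity $\Phi(\xi(x))=H(x,y^0)$, we see that $\Phi$ has a limit, finite or
not, at infinity. Hence $\Phi$ and $\varphi$ are rational. If $l>k$, we
finally exchange $p$ and $q$. This proves \eqref{rat}.

\emph{Invariance of $l$.} Let $n\geq3$ and fix the $\lambda_i$. A web
determines the functions $x_i$ and $G$ up to reparametrization. By
\eqref{tr}, it determines the differences of the $\beta_{ij}$ at a point up
to a common factor. The differences of the $w_{ij}$ span the polynomials of
degree at most $n-3$. So the rank of the Hankel matrix
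\[
\big(\cL(t^{a+a'})\big),\qquad
0\leq a<\lfloor(n-1)/2\rfloor,\quad0\leq a'<\lceil(n-1)/2\rceil,
\]
is an invariant of the web at that point. For $\cW_{k,l}$ the entries are
the numbers $\langle t^{a+a'}\rangle$. Since $r/q$ is in lowest terms,
Kronecker's theorem says that the infinite Hankel matrix of these numbers
has rank $l$ and a nonzero leading minor of order $l$. For $l\leq k$ the
invariant is therefore $l$. The flat web is $\cW_{n-1,0}$.
\end{proof}

For Hamiltonians polynomial in the momenta only one family survives. This
explains why the mechanical examples in \cite{MT,TM} are Pfaffian.

\begin{prop}\label{prpol}
Every QBH Hamiltonian which is polynomial in the momenta has the form
\[
H=\varphi_0\Big(\sum_{i=1}^n\frac{f_i(\lambda_i;\mu_i)}{\Delta_i}\Big),
\]
where $\varphi_0$ is a polynomial and each $f_i$ is polynomial in $\mu_i$.
In particular, $\rho$ has the form \eqref{triv}. If $H$ is quadratic in the
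momenta, with quadratic part of rank at least two, then the system is
Pfaffian after a reparametrization of $F$.
\end{prop}

\begin{proof}
Write $H$ in the form \eqref{rat}, and consider \eqref{Phi} on any
coordinate plane. The nonconstant rational functions $\xi$ and $\eta$ omit
at most one value each on ${\mathbb C}$. So every complex number equals
$\xi(x)+\eta(y)$ for some $(x,y)\in{\mathbb C}^2$. Since $H$ is finite
there, $\Phi$ is a polynomial.

Hence $\varphi$ has a single pole on the Riemann sphere, which is real or
infinite. We can write $\varphi=\varphi_0\circ\nu$, with $\varphi_0$ a
polynomial and $\nu$ a real M\"obius map. On each coordinate plane,
$H_0:=\nu(h_{k,l})$ is a M\"obius function of $\xi+\eta$ with its pole at
infinity, that is, an affine function. Thus
$\partial^2H_0/\partial\mu_i\partial\mu_j=0$ for $i\neq j$. For fixed
$\lambda$ we get $H_0=\sum_i\phi_i(\mu_i)$, and the web
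$\sum_iw_i(t)\,d\phi_i$ is flat.

By Prop.\ref{prflat}, $H_0$ is a function of a Hamiltonian \eqref{Pf}. This
function is affine, because the mixed derivatives in $\mu$ of both vanish.
Since $\sum_i\lambda_i^{n-1}/\Delta_i=1$, $H_0$ is itself of the form
\eqref{Pf}. It is rational in $\mu$, and it has no poles because
$\varphi_0(H_0)$ has none. So $H_0$ is a polynomial in $\mu$, and so are
the $f_i$. In the quadratic case, $\deg\varphi_0=2$ would force the
quadratic part to have rank one; hence $\varphi_0$ is affine.
\end{proof}

\end{document}
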